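# A short construction of a Banach space with reflexive quotient algebra $\mathcal L(X)/\mathcal{SS}(X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelczar-Barwacz constructed a Banach space $X$ with a basis such that $\mathcal L(X)$ is the direct sum of the strictly singular operators and an infinite-dimensional reflexive algebra. We give a short, self-contained proof. We use one Gowers–Maurey norming set, made invariant under the unit ball of the desired algebra. All the norm estimates reduce to one elementary induction.

## 1. Introduction

Write $\mathcal L(X)$ for the bounded operators on $X$, and $\mathcal{SS}(X)$ for the ideal of strictly singular operators, those bounded below on no infinite-dimensional subspace. The main theorem of [P] is the following.

> There is a Banach space $X$ with a basis such that $\mathcal L(X)=V\oplus\mathcal{SS}(X)$, where $V$ is an infinite-dimensional reflexive space with an unconditional basis $(I_s)_{s\ge0}$. As a Banach algebra, $V$ is the unitisation of $\overline{\operatorname{span}}\{I_s:s\ge1\}$ with pointwise multiplication.

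We prove it in a more precise form. Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Let $U$ be a Banach space over $\mathbb K$ with a normalized, 1-unconditional, boundedly complete basis $(u_s)_{s\ge1}$. Coordinatewise multiplication makes $U$ a Banach algebra. Let $A=\mathbb Ku_0\oplus U$ be its unitisation, with unit $u_0$ and norm $\|\lambda u_0+u\|=|\lambda|+\|u\|$.

**Theorem.** *There are a Banach space $X$ over $\mathbb K$ with a Schauder basis and a unital algebra homomorphism $A\to\mathcal L(X)$, $a\mapsto M_a$, such that*
$$
\mathcal L(X)=\{M_a:a\in A\}\oplus\mathcal{SS}(X),\qquad
\|M_a\|=\operatorname{dist}(M_a,\mathcal{SS}(X))=\|a\|.
$$
*Each $I_s=M_{u_s}$ is a norm-one projection onto the closed span of an infinite subsequence of the basis.*

Taking $U=\ell_2$ gives the quoted statement. Every basis of a reflexive space is boundedly complete, so we may also take for $U$ the dual of the mixed Tsirelson space used in [P]. This gives the particular algebra obtained there.

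### Previous proofs

The proof in [P] builds infinitely many totally incomparable Gowers–Maurey spaces and joins them by a second, "horizontal" Gowers–Maurey construction. A third coding controls the norms of the operators $\sum a_sI_s$. That proof also quotes the operator theorem and several estimates for Gowers–Maurey spaces.

Two later papers obtain the stronger decomposition with compact operators in place of strictly singular ones.

- Motakis and Pelczar-Barwacz [MP] do so, isomorphically and over $\mathbb C$, when $U$ has no $c_0$ asymptotic version.
- Liu and Shen [LS] do so isometrically for bounded inverse limits of finite-dimensional unital Banach algebras. These include all the algebras $A$ above, and their result is the most general one I know.

Both combine a Bourgain–Delbaen construction with the Argyros–Haydon analysis of operators.

### What is new

The contribution is the proof. I do not claim a new quotient algebra, or reprove the results about compact operators. There are three simplifications.

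1. There is one norming set and one coding, with no horizontal structure and no Bourgain–Delbaen extension scheme.
2. Lemma 1 replaces the theory of $\ell_1$-averages, tree analyses, the auxiliary mixed Tsirelson space and the basic inequality. It is applied three times.
3. The norm of $M_a$ is never estimated from below directly. The bound $\|M_a\|\le\|a\|$ is built into the definition. We show that every $T$ is a strictly singular perturbation of some $M_a$ with $\|a\|\le\|T\|$, and the isometry follows.

Only elementary functional analysis is assumed. No result about Tsirelson or Gowers–Maurey spaces is quoted.

The underlying method comes from [MR, S, GM1], and we use its mixed Tsirelson form [AD, AT]. From [GM2] we take the norms $\|\cdot\|_{(q)}$, the sequences called flat below, invariance of the norm under a semigroup, and the use of Hahn–Banach to separate $Ty$ from an orbit of $y$. The outline of taking finite-dimensional quotients of $A$ as coordinate spaces, proving a local orbit statement, and reading off the multiplier from the units also appears in [LS].

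## 2. The space

Let $B$ be the closed unit ball of $A$. By a diagonal argument and bounded completeness, every sequence in $B$ has a subsequence converging coordinatewise to an element of $B$. Put $A_n=\operatorname{span}\{u_0,\dots,u_n\}$. The basis projection $\pi_n:A\to A_n$ is a contractive unital homomorphism.

Let $X_{00}$ be the space of finitely supported sequences $x=(x(n))_{n\ge1}$ with $x(n)\in A_n$. The algebra $A$ acts on it by
$$
(ax)(n)=\pi_n(a)\,x(n).
$$
For an interval $E\subset\mathbb N$, let $Ex$ be the restriction of $x$ to $E$. Restrictions commute with the action.

We pair $X_{00}$ with the finitely supported functionals $f=(f(n))$, where $f(n)\in A_n^*$. Call $f$ *rational* if all the numbers $f(n)(u_s)$ have rational real and imaginary parts. For nonzero vectors or functionals, $x<y$ means $\max\operatorname{supp}x<\min\operatorname{supp}y$. A *block sequence* is a sequence $x_1<x_2<\cdots$, and its closed span is a *block subspace*.

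Set
$$
m_1=2,\qquad n_1=4,\qquad m_{j+1}=n_j^2,\qquad n_{j+1}=(2n_j)^{m_{j+1}}.
$$
For $j\ge2$ we have $m_j\ge16$, and hence
$$
n_j\ge 2^{m_j}\ge12m_j^2. \tag{1}
$$
There are countably many tuples $(j,f_1,\dots,f_r)$ with $j$ odd, $r\ge0$ and all $f_i$ rational. Fix an injection $\sigma$ from these tuples to the even integers such that $\sigma(j,f_1,\dots,f_r)>j$.

Let $K_0$ be the union of the unit balls of the spaces $A_n^*$, each placed in coordinate $n$. Let $K_1,K_2,\dots$ and $K=\operatorname{conv}\bigcup_{j\ge0}K_j$ be the smallest sets obeying the following rules.

- **Even rule.** If $j\ge2$ is even and $f_1<\dots<f_{n_j}$ belong to $K$, then $m_j^{-1}\sum_r f_r\in K_j$.
- **Odd rule.** If $j$ is odd, $f_1<\dots<f_{n_j}$ are rational, and $f_r\in K_{\sigma(j,f_1,\dots,f_{r-1})}$ for every $r$, then $m_j^{-1}\sum_r f_r\in K_j$.
- **Invariance.** If $f\in K_j$, $a\in B$ and $E$ is an interval, then $x\mapsto f(aEx)$ belongs to $K_j$.

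The set $K_0$ is already invariant. Since $B$ is closed under multiplication and contains the unit, every member of $K_j$ with $j\ge1$ has the form
$$
x\longmapsto m_j^{-1}\sum_{r=1}^{n_j}f_r(aEx), \tag{2}
$$
where $a\in B$, $E$ is an interval, and $(f_r)$ is as in the rule for $j$.

Define
$$
|x|_j=\sup_{f\in K_j}|f(x)|,\qquad
\|x\|=\sup_{f\in K}|f(x)|=\sup_{j\ge0}|x|_j.
$$
The rules preserve the condition $\sup_n\|f(n)\|\le1$. Therefore
$$
\max_n\|x(n)\|=|x|_0\le\|x\|\le\sum_n\|x(n)\|.
$$
Let $X$ be the completion of $X_{00}$. Invariance gives
$$
\|aEx\|\le\|a\|\,\|x\|. \tag{3}
$$
Thus $M_ax=ax$ defines a contractive unital homomorphism $A\to\mathcal L(X)$, and interval projections are contractive.

List the vectors $u_0,\dots,u_n$ of the $n$th coordinate space, successively for $n=1,2,\dots$. The resulting partial sum projections have norm at most $2$, so this is a Schauder basis of $X$.

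We record two more facts. The first is this.

**(D)** *If $E$ is a finite interval, then $K$ contains every functional supported in $E$ whose norm on $EX$ is less than $1$.*

Indeed, the members of $K$ supported in $E$ form an absolutely convex set that norms the finite-dimensional space $EX$. By Hahn–Banach this set is dense in the dual unit ball. Being convex, it contains the interior of that ball.

For the second, define norms
$$
\|x\|_{(q)}=\sup\Big\{\sum_{r=1}^q\|E_rx\|:\ E_1<\dots<E_q\text{ intervals}\Big\}.
$$
They increase with $q$, and $\|x\|_{(1)}=\|x\|$. Taking for $E_r$ the smallest interval containing $\operatorname{supp}f_r$ in (2), we get
$$
|x|_j\le m_j^{-1}\|x\|_{(n_j)}\le m_j^{-1}\sum_n\|x(n)\|\qquad(j\ge1,\ x\in X_{00}). \tag{4}
$$

## 3. One estimate and two consequences

Given vectors $x_k$ and a finite set $J$ of indices, write $x_J=\sum_{k\in J}x_k$.

**Lemma 1.** *Let $j\ge2$, $q=n_{j-1}$ and $\theta\ge0$. Let $x_1<\dots<x_{n_j}$ have norm at most $2$. Suppose that*
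$$
\|x_J\|\le\max\big\{\tfrac12\|x_J\|_{(q)},\ \theta|J|+4\big\} \tag{5}
$$
*for every interval $J\subset[1,n_j]$. Then*
$$
\|x_1+\dots+x_{n_j}\|_{(q)}\le(\theta+m_j^{-2})\,n_j.
$$
*Moreover, (5) holds whenever $|x_J|_i\le\theta|J|+4$ for all $i\ge j$.*

*Proof.* The last assertion holds because $|x_J|_0\le2$ and, by (4), $|x_J|_i\le\frac12\|x_J\|_{(q)}$ for $1\le i<j$.

We show by induction on $d\ge1$ that, for all intervals $J$,
$$
\|x_J\|_{(q)}\le(\theta+4\cdot2^{-d})|J|+8q^d. \tag{6}
$$
Given $E_1<\dots<E_q$, put $J_r=\{k\in J:\operatorname{supp}x_k\subset E_r\}$. These are disjoint, possibly empty, intervals. Each $E_r$ meets the supports of at most two further $x_k$ with $k\in J$. Hence
$$
\sum_{r=1}^q\|E_rx_J\|\le\sum_{r=1}^q\|x_{J_r}\|+4q. \tag{7}
$$
The right side is at most $2|J|+4q$, which proves (6) for $d=1$. If (6) holds for $d$, then (5) gives
$$
\|x_{J_r}\|\le(\theta+4\cdot2^{-d-1})|J_r|+4q^d.
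$$
Substituting this in (7) proves (6) for $d+1$.

Finally take $d=m_j$ and $J=[1,n_j]$. Since $q^{m_j}=2^{-m_j}n_j$, the right side of (6) equals $(\theta+12\cdot2^{-m_j})n_j$. Now use (1). ∎

Call a block sequence $(y_k)$ **flat** if $\|y_k\|_{(k)}\le1$ for every $k$. Subsequences of flat sequences are flat.

**Lemma 2.** *Every block subspace contains a flat sequence with $\|y_k\|\ge\frac12$ for all $k$.*

*Proof.* Given $k$, choose an even $j$ with $q=n_{j-1}\ge k$. Take normalized vectors $x_1<\dots<x_{n_j}$ in the subspace, starting after $y_{k-1}$ if $k>1$. By (D) and the even rule, $\|\sum_r x_r\|\ge n_j/m_j$.

So the conclusion of Lemma 1 fails for $\theta=0$, and therefore (5) fails for some $J$. In particular $\|x_J\|>\frac12\|x_J\|_{(q)}$. Put $y_k=x_J/\|x_J\|_{(q)}$. ∎

**Lemma 3.** *Let $(y_k)$ be flat and $j\ge2$. There are sets $F\subset\mathbb N$, with $|F|=n_j$ and $\min F$ arbitrarily large, such that $x=(m_j/n_j)\,y_F$ satisfies*
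$$
\|x\|\le2,\qquad |x|_i\le\frac{2}{\min(m_i,m_j)}\quad(i\ge1,\ i\ne j). \tag{8}
$$
*Consequently, every flat sequence is weakly null.*

*Proof.* By (4), each set
$$
D_k=\{i>j:|y_k|_i>1/n_j\}
$$
is finite. A fixed $i>j$ belongs to no $D_k$ with $k\ge n_i$, because then $|y_k|_i\le1/m_i\le1/n_j$. We can therefore choose $F$ of size $n_j$, with $\min F\ge n_j$ as large as we wish, so that the sets $D_k$, $k\in F$, are pairwise disjoint. For every $J\subset F$ we then have
$$
|y_J|_j\le|J|/m_j,\qquad |y_J|_i\le1+|J|/n_j\le2\quad(i>j).
$$

Lemma 1 with $\theta=1/m_j$ gives $\|x\|\le\|x\|_{(n_{j-1})}\le2$. By (4), $|x|_i\le2/m_i$ for $1\le i<j$. For $i>j$ we have $|x|_i\le2m_j/n_j\le2/m_j$. This proves (8).

If $(y_k)$ were not weakly null, some $\varphi\in X^*$ would satisfy $\operatorname{Re}\varphi(y_k)\ge1$ along a subsequence. Applying (8) to that subsequence would give $m_j\le2\|\varphi\|$ for every $j\ge2$, which is impossible. ∎

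## 4. Operators on flat sequences

**Proposition 4.** *Let $T\in\mathcal L(X)$ with $\|T\|\le1$, and let $(y_k)$ be flat. Then there are $a_k\in B$ such that $\|Ty_k-a_ky_k\|\to0$.*

*Proof.* Suppose not. After passing to a subsequence, there is $\delta>0$ with $\operatorname{dist}(Ty_k,By_k)>3\delta$ for all $k$. We shall construct a vector $x$ with $\|Tx\|>\|x\|$.

*Step 1: separation.* By Lemma 3, $(Ty_k)$ is weakly null, so its restrictions to any fixed finite interval tend to zero in norm. Passing to a further subsequence, we find finite intervals $E_1<E_2<\cdots$ such that $\operatorname{supp}y_k\subset E_k$ and the vectors $z_k=E_kTy_k$ satisfy
$$
\sum_k\|Ty_k-z_k\|\le\delta.
$$
The set $By_k\subset E_kX$ is absolutely convex, and its distance from $z_k$ exceeds $2\delta$. Hahn–Banach gives a functional $h_k$ supported in $E_k$, of norm at most one, with
$$
\operatorname{Re}h_k(z_k)>p_k+2\delta,\qquad\text{where } p_k=\sup_{a\in B}|h_k(ay_k)|\in[0,1].
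$$
The strict inequality is an open condition on $h_k$. By (D), we may therefore take $h_k$ rational and in $K$. Passing to a subsequence once more, we have $p-\delta\le p_k\le p$ for some fixed $p\ge0$. Thus, for all $k$,
$$
\operatorname{Re}h_k(z_k)\ge p+\delta,\qquad |h_k(ay_k)|\le p\quad(a\in B). \tag{9}
$$

*Step 2: the vector $x$.* Fix an odd $j\ge3$. For $r=1,\dots,n_j$ in turn, put $j_r=\sigma(j,f_1,\dots,f_{r-1})$, choose a set $F_r$ by Lemma 3 for the index $j_r$, with $F_1<F_2<\cdots$, and define
$$
x_r=\frac{m_{j_r}}{n_{j_r}}\sum_{k\in F_r}y_k,\qquad
f_r=\frac1{m_{j_r}}\sum_{k\in F_r}h_k.
$$
Each $f_r$ is rational and lies in $K_{j_r}$ by the even rule. Hence $f=m_j^{-1}\sum_rf_r$ lies in $K$ by the odd rule. Put
$$
x=\sum_rx_r,\qquad z=\sum_r\frac{m_{j_r}}{n_{j_r}}\sum_{k\in F_r}z_k.
$$
Then $\|Tx-z\|\le\delta$. Since the intervals $E_k$ are disjoint, (9) gives
$$
\|Tx\|\ge\operatorname{Re}f(z)-\delta\ge(p+\delta)\frac{n_j}{m_j}-\delta \tag{10}
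$$
and
$$
|f_r(ax_r)|\le p\qquad(a\in B). \tag{11}
$$

*Step 3: the norm of $x$.* We check the hypothesis of Lemma 1 for $(x_r)$ with $\theta=p/m_j$. The indices $j_r$ are distinct and greater than $j$. By (8), $\|x_r\|\le2$ and
$$
|x_r|_i\le2/m_{j+1}=2/n_j^2\qquad(i>j,\ i\ne j_r). \tag{12}
$$
Let $J\subset[1,n_j]$ be an interval. For $i>j$, at most one $r$ has $j_r=i$. So $|x_J|_i\le2+2/n_j\le4$.

Now let $g\in K_j$. By (2),
$$
g(x_J)=m_j^{-1}\sum_{t=1}^{n_j}\sum_{r\in J}g_t(aEx_r),
$$
where $a\in B$, $E$ is an interval, and $g_t\in K_{i_t}$ with $i_t=\sigma(j,g_1,\dots,g_{t-1})>j$. By invariance and (12), the terms of the double sum with $i_t\ne j_r$ have total modulus at most $2$.

If $i_t=j_r$, injectivity of $\sigma$ gives $t=r$ and $(g_1,\dots,g_{r-1})=(f_1,\dots,f_{r-1})$. Hence all the remaining terms, except possibly the one with largest $r$, have the form $f_r(aEx_r)$. By (11), such a term has modulus at most $p$ unless $Ex_r\notin\{0,x_r\}$, which happens for at most two values of $r$. Each of the at most three exceptional terms has modulus at most $2$. Therefore
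$$
|x_J|_j\le\frac{p|J|+8}{m_j}\le\theta|J|+4.
$$
Lemma 1 now yields
$$
\|x\|\le\Big(p+\frac1{m_j}\Big)\frac{n_j}{m_j}. \tag{13}
$$

The numbers $p$ and $\delta$ do not depend on $j$, while $m_j\to\infty$ and $n_j/m_j\to\infty$. For large odd $j$, (10) and (13) give $\|Tx\|>\|x\|$, a contradiction. ∎

## 5. Proof of the Theorem

Let $e_n\in X_{00}$ be the unit of $A_n$, placed in coordinate $n$. The sequence $(e_n)$ is flat, and $\|be_n\|=\|\pi_nb\|$ for $b\in A$. If $\operatorname{supp}y\subset[1,n]$, then $by=(\pi_nb)y$, so (3) gives
$$
\|by\|\le\|\pi_nb\|\,\|y\|=\|be_n\|\,\|y\|. \tag{14}
$$

**Every operator decomposes.** Let $\|T\|\le1$. By Proposition 4 there are $b_n\in B$ with
$$
Te_n-b_ne_n\to0.
$$
Along some infinite set $L\subset\mathbb N$, the sequence $(b_n)$ converges coordinatewise to an element $a\in B$. Thus $b_ny\to ay$ along $L$ for each $y\in X_{00}$. We claim that $T-M_a$ is strictly singular.

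Suppose it is bounded below on an infinite-dimensional subspace. That subspace contains unit vectors vanishing on any given finite interval. By the usual small perturbation argument, $T-M_a$ is then bounded below on a block subspace. Lemma 2 gives a flat sequence $(y_k)$ with
$$
\inf_k\|Ty_k-ay_k\|>0. \tag{15}
$$
Passing to a subsequence, choose $l_k\in L$ such that
$$
y_k<e_{l_k}<y_{k+1},\qquad b_{l_k}y_k-ay_k\to0.
$$
Both $(y_k)$ and $\big(\tfrac12(y_k+e_{l_k})\big)$ are flat. Proposition 4 gives $c_k,d_k\in B$ with
$$
Ty_k-c_ky_k\to0,\qquad T(y_k+e_{l_k})-d_k(y_k+e_{l_k})\to0.
$$
Together with $Te_{l_k}-b_{l_k}e_{l_k}\to0$, these imply
$$
(c_k-d_k)y_k+(b_{l_k}-d_k)e_{l_k}\to0.
$$
The two summands are supported in disjoint intervals, so each tends to zero. By (14), also $(b_{l_k}-d_k)y_k\to0$. Thus the difference of any two neighbours in the list
$$
Ty_k,\qquad c_ky_k,\qquad d_ky_k,\qquad b_{l_k}y_k,\qquad ay_k
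$$
tends to zero. This contradicts (15) and proves the claim.

By scaling, every $T\in\mathcal L(X)$ can be written as
$$
T=M_a+S,\qquad S\in\mathcal{SS}(X),\quad\|a\|\le\|T\|. \tag{16}
$$

**The projections.** The operator $I_0$ is the identity. For $s\ge1$, the element $u_s$ acts on the $n$th coordinate space as zero if $n<s$, and as a projection onto $\mathbb Ku_s$ if $n\ge s$. So $I_s$ is a norm-one projection onto the closed span of an infinite subsequence of the basis.

**The sum is direct.** Let $a=\lambda u_0+\sum_{s\ge1}\alpha_su_s$. On the infinite-dimensional range of $I_s$, $s\ge1$, the operator $M_a$ is multiplication by $\lambda+\alpha_s$. If $M_a$ is strictly singular, then $\lambda+\alpha_s=0$ for all $s\geq 1$. Since $\alpha_s\to0$, it follows that $a=0$.

**The isometry.** Let $a\in A$ and $S\in\mathcal{SS}(X)$. Apply (16) to $T=M_a+S$. The decomposition is unique, so $\|a\|\le\|M_a+S\|$. With (3), this gives
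$$
\|a\|\le\operatorname{dist}(M_a,\mathcal{SS}(X))\le\|M_a\|\le\|a\|.
$$
The Theorem is proved. ∎

**Remark (coordinate projections).** In [P] the $I_s$ are coordinate projections for the basis. This can also be arranged, using a norm modelled on an example in [MP, Section 2]. As the $n$th coordinate space take $\mathbb K^n\times\mathbb K^n$ in place of $A_n$, with
$$
\|(\xi,\eta)\|=\Big\|\sum_{s=1}^n(\xi_s-\eta_s)u_s\Big\|+\max_{s\le n}|\eta_s|.
$$
Let $a=\lambda u_0+\sum\alpha_su_s$ multiply $\xi_s$ by $\lambda+\alpha_s$ and $\eta_s$ by $\lambda$. This action factors through $\pi_n$. It is contractive because
$$
(\lambda+\alpha_s)\xi_s-\lambda\eta_s=(\lambda+\alpha_s)(\xi_s-\eta_s)+\alpha_s\eta_s.
$$
The vector $e_n$ with all entries $1$ satisfies $\|ae_n\|=\|\pi_na\|$. The coordinates in the order $\xi_1,\eta_1,\xi_2,\eta_2,\dots$ give a basis with constant at most $2$, and for $1\le s\le n$ the element $u_s$ acts as the projection onto the coordinate $\xi_s$. Nothing else about the coordinate spaces was used. The same proof therefore gives the Theorem with every $M_a$ diagonal in the basis of $X$.
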